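# Double parton distributions from single parton distributions without an ansatz

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how far the single parton distributions fix the double ones in the leading logarithmic approximation, assuming only positivity, symmetry and the sum rules. In the pure gluon case we give a necessary and sufficient condition for a solution to exist. For any decreasing gluon distribution, two explicit solutions bound the cumulative distribution and the moments of every other solution at all scales. Their average is a parameter-free double gluon distribution whose worst-case error is asymptotically the smallest possible. With quarks, we obtain a pointwise error band of optimal order. We also find the large-scale limit of the ratio of the double distribution to the product of single ones. The sum rule forces factorization when one parton lies in the range of $x$ that carries the momentum, but small $x$ alone does not.

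## 1. Evolution equations and sum rules

We study double parton distribution functions (DPDFs) at equal scales and zero relative transverse momentum, with a fixed number $n_f$ of massless flavors. In terms of $t=\int_{Q_0^2}^{Q^2}\frac{\alpha_s}{2\pi}\frac{d\mu^2}{\mu^2}$, their leading order evolution equations are [1]

$$
\partial_tD_{f_1f_2}=\sum_{f'}\left\{\int_{x_1}^{1-x_2}\frac{dy}{y}\mathcal P_{f_1f'}\Big(\frac{x_1}{y}\Big)D_{f'f_2}(y,x_2,t)+\int_{x_2}^{1-x_1}\frac{dy}{y}\mathcal P_{f_2f'}\Big(\frac{x_2}{y}\Big)D_{f_1f'}(x_1,y,t)\right\}+S_{f_1f_2}. \tag{1}
$$

The splitting term contains only the single distributions (PDFs), which obey the DGLAP equations:

$$
S_{f_1f_2}=\sum_{f'}\frac1u\,P^R_{f'\to f_1f_2}(z)\,D_{f'}(u,t),\qquad u=x_1+x_2,\quad z=x_1/u .
$$

The evolution conserves the momentum and number sum rules [2],

$$
\sum_{f_1}\int dx_1\,x_1D_{f_1f_2}=(1-x_2)D_{f_2}(x_2), \tag{2}
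$$

$$
\int dx_1\,\{D_{qf_2}-D_{\bar qf_2}\}=(N_q-\delta_{f_2q}+\delta_{f_2\bar q})D_{f_2}(x_2). \tag{3}
$$

We call an input at $t=0$ *admissible* if it is non-negative, symmetric under parton exchange, zero for $x_1+x_2>1$, and satisfies (2) and (3). Delta function terms, such as those produced by two-parton Fock states, are allowed.

Golec-Biernat, Lewandowska, Serino, Snyder and Staśto [3] solved (2) for gluons with a sum of Dirichlet distributions. They observed numerically that the solution approximately factorizes at small $x$ after evolution. Broniowski, Ruiz Arriola and Golec-Biernat [4] pointed out that such solutions are not unique. Models with all flavors that fulfill the sum rules approximately were built in [2,5]. Golec-Biernat and Staśto [6] argued from numerical examples and an approximate Mellin analysis that (2) is necessary for small $x$ factorization. These works do not bound the ambiguity left by the sum rules. We do so by treating all admissible inputs at once.

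Let us introduce the Mellin moments

$$
\tilde D_f(n)=\int dx\,x^{n-1}D_f,\qquad \tilde D_{f_1f_2}(n_1,n_2)=\int dx_1dx_2\,x_1^{n_1-1}x_2^{n_2-1}D_{f_1f_2}.
$$

We assume that the input PDFs are non-negative, carry total momentum one, and have finite moments for $n>n_0$, where $1\le n_0<2$.

Let $\gamma(n)$ be the matrix of moments of $\mathcal P$. Let $G_t(x)\ge0$ be the DGLAP Green function, whose moments are $e^{t\gamma(n)}$. We put

$$
Y=\ln(1/x),\qquad p_{n,t}(Y)=x^nG_t(x),\qquad p_t\equiv p_{2,t}.
$$

With $*$ denoting convolution in $Y$ and summation over flavors, $x^nD(t)=p_{n,t}*[x^nD(0)]$. The standard solution of (1) reads

$$
x_1^{n_1}x_2^{n_2}D(t)=(p_{n_1,t}\otimes p_{n_2,t})*[x_1^{n_1}x_2^{n_2}D(0)]+\int_0^tds\,(p_{n_1,t-s}\otimes p_{n_2,t-s})*[x_1^{n_1}x_2^{n_2}S(s)]. \tag{4}
$$

The second term is the same for all inputs with given PDFs.

We need two estimates of the kernel. For real $n>1$, the matrix $\gamma(n)$ is irreducible and has non-negative off-diagonal entries. By the Perron–Frobenius theorem it has a simple leading eigenvalue $\lambda(n)$, with positive left and right eigenvectors $l(n)$, $r(n)$, normalized by $l\cdot r=1$. All three are analytic near the real axis, and $\lambda'=l\gamma'r<0$. Momentum conservation gives $\lambda(2)=0$ and $l(2)=(1,\dots,1)$.

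For both quarks and gluons, $P^R_{ff}(z)\ge C_F/(1-z)\ge C_F/\ln(1/z)$, with $C_F=4/3$. Hence

$$
\gamma_{ff}(n)-\mathrm{Re}\,\gamma_{ff}(n+i\omega)\ge C_F\int_0^\infty\frac{dY}{Y}e^{-nY}(1-\cos\omega Y)=\frac{C_F}{2}\ln\Big(1+\frac{\omega^2}{n^2}\Big).
$$

Off the diagonal, $|\gamma_{ff'}(n+i\omega)|\le\gamma_{ff'}(n)$. The Lie–Trotter formula for the diagonal and off-diagonal parts then gives, entry by entry,

$$
|e^{t\gamma(n+i\omega)}|\le(1+\omega^2/n^2)^{-C_Ft/2}\,e^{t\gamma(n)}. \tag{5}
$$

Comparing spectral radii at small $\omega$ shows that $\lambda''>0$. Thus $v(n)\equiv-\lambda'(n)$ is positive and strictly decreasing.

In the inversion formula $p_{n,t}(Y)=\int\frac{d\omega}{2\pi}e^{i\omega Y}e^{t\gamma(n+i\omega)}$, substitute $\omega=w/\sqrt t$ and expand $\lambda$ to second order. For $t\ge2$, (5) supplies the integrable majorant $C(1+w^2/2n^2)^{-C_F}$. Dominated convergence gives, as $t\to\infty$,

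$$
\sqrt t\,e^{-t\lambda(n)}p_{n,t}(Y)-r(n)\,l(n)^T\,\varphi_n\Big(\frac{Y-v(n)t}{\sqrt t}\Big)\to0, \tag{6}
$$

uniformly in $Y$ and locally uniformly in $n$. Here $\varphi_n$ is the centered Gaussian density of variance $\lambda''(n)$. The same majorant gives $p_{n,t}\le Ce^{t\lambda(n)}/\sqrt t$ for $t\ge2$.

Below, $\sigma^2=\lambda''(2)$, and $C,c,\varepsilon$ are positive constants independent of $t$ and $x_i$.

## 2. Pure gluon case

Let $n_f=0$, and let $D_g(x)$ be the input gluon distribution, continuous and positive on $(0,1)$. Define

$$
m(x)=x(1-x)D_g(x),\qquad F(a)=\int_0^am\,dx,\qquad M=F(1),\qquad W(a)=F(a)+F(1-a)-M .
$$

Let $T$ be the decreasing function given by $F(T(x))=M-F(x)$. We consider the two inputs

$$
D^-_{gg}=\frac{1-x_1}{x_2}\,D_g(x_1)\,\delta\big(x_2-T(x_1)\big), \tag{7}
$$

$$
D^+_{gg}=D_g\big(\max(x_1,x_2)\big)\,\delta(1-x_1-x_2)+\theta(\tfrac12-x_1)\,\frac{1-x_1}{x_1}\big[D_g(x_1)-D_g(1-x_1)\big]\,\delta(x_1-x_2), \tag{8}
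$$

and the cumulative distribution

$$
H(a,b,t)=\int_0^adx_1\int_0^bdx_2\,x_1x_2D_{gg}(x_1,x_2,t).
$$

**Result 1.** *An admissible input exists if and only if $W\ge0$ on $[0,1]$, and then $D^-_{gg}$ is one. If*

$$
D_g(x)\ge D_g(1-x)\quad\text{for }x\le\tfrac12, \tag{9}
$$

*then both $D^\pm_{gg}$ are admissible, and every admissible input obeys*

$$
H^-(a,b,t)\le H(a,b,t)\le H^+(a,b,t)\qquad\text{for all }a,b\text{ and all }t\ge0. \tag{10}
$$

*Every convergent real moment $\tilde D_{gg}(n_1,n_2,t)$ also lies between those of $D^\pm_{gg}$.*

The bounds are attained, so they cannot be improved under these assumptions. At $t=0$ this is a transport problem with an order constraint. There (7) is the classical Fréchet–Hoeffding coupling, and (8) is a reflected form of the coupling studied in [7].

*Proof.* By (2), both marginals of $x_1x_2D_{gg}$ equal $m$. The weight of the region $x_1>a$, $x_2>b$ is therefore $M-F(a)-F(b)+H(a,b,0)$. It is non-negative, and it vanishes for $a+b\ge1$. Hence

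$$
H(a,b,0)\ge\max\{F(a)+F(b)-M,\,0\},
$$

with equality for $a+b\ge1$. In particular, $W(a)=H(a,1-a,0)\ge0$.

The right-hand side above is the cumulative distribution of (7). So (7) is symmetric and satisfies (2). Its support is correct when $W\ge0$, because $W(x)\ge0$ is equivalent to $T(x)\le1-x$.

Now assume (9). Then $W(a)=\int_0^a[m(x)-m(1-x)]\,dx\ge0$ for $a\le\frac12$, and $W(1-a)=W(a)$. The input (8) is non-negative, and direct integration verifies (2). For $a\le b$ and $a+b<1$, any admissible input has

$$
H(a,b,0)\le H(a,1-a,0)=W(a).
$$

Only the second term of (8) contributes in this region, and it gives exactly $W(a)$. This proves (10) at $t=0$.

Let $\delta H$ be the difference between two solutions, regarded as a function of $\ln(1/a)$ and $\ln(1/b)$. It vanishes at $a=1$ and at $b=1$, and we extend it by zero beyond these lines. The splitting term cancels in (4), so

$$
\delta H(t)=(p_t\otimes p_t)*\delta H(0). \tag{11}
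$$

Since $p_t\ge0$, (10) holds for all $t$. Finally, inserting $x^{n-2}=1-(n-2)\int_x^1a^{n-3}da$ for both partons gives

$$
\delta\tilde D_{gg}(n_1,n_2,t)=(n_1-2)(n_2-2)\,e^{t\gamma(n_1)+t\gamma(n_2)}\int da\,db\;a^{n_1-3}b^{n_2-3}\,\delta H(a,b,0).
$$

This orders the moments. ∎

Condition (9) holds for every decreasing $D_g$, whatever its functional form. As an example, take $D_g=3(1-x)^2/x$. The ansatz of [3] gives $\tilde D_{gg}(3,3,0)=1/40$, while the exact allowed range is

$$
\tfrac34\big[B(\tfrac54,\tfrac54)-\tfrac35\big]\approx0.0135\;\le\;\tilde D_{gg}(3,3,0)\;\le\;\tfrac3{64}\approx0.0469 .
$$

We keep assumption (9) and propose the admissible, parameter-free input

$$
\bar D_{gg}=\tfrac12\,(D^+_{gg}+D^-_{gg}). \tag{12}
$$

To state its error, define

$$
\Delta=(H^+-H^-)\big|_{t=0},\qquad \Lambda=\int\frac{da\,db}{ab}\,\Delta(a,b),\qquad \|D\|=\int dx_1dx_2\,x_1x_2|D| .
$$

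Since $\Delta\le F(\min(a,b))$, we have $\Lambda\le\int m\ln^2x\,dx<\infty$. Also, $\Delta(a,a)>0$ whenever $a<\frac12$ and $W(a)>0$. So $\Lambda>0$, and the input is not unique, unless $D_g(x)\equiv D_g(1-x)$.

**Result 2.** *Let $t>1/(2N_c)$ and $p_t^{\max}=\max_Yp_t$. Every admissible input satisfies, at the scale $t$,*

$$
x_1^2x_2^2\,|D_{gg}-\bar D_{gg}|\le\tfrac12\,(|p_t'|\otimes|p_t'|)*\Delta,\qquad \|D_{gg}-\bar D_{gg}\|\le2\Lambda\,(p_t^{\max})^2. \tag{13}
$$

*Conversely, any proposed distribution $D^*$ satisfies*

$$
\max_\pm\|D^\pm_{gg}-D^*\|\ge2\max\big[(p_t\otimes p_t)*\Delta\big]. \tag{14}
$$

*As $t\to\infty$, both bounds on the norm are asymptotic to $\Lambda/(\pi\sigma^2t)$.*

Thus (12) has the smallest possible worst-case error at large $t$, including the constant. Here $\sigma^2=4N_c[\zeta(3)-\frac14+\frac1{27}-\frac1{64}]\approx11.7$.

*Proof.* The Fourier transform of $p_t$ falls like $|\omega|^{-2N_ct}$, so $p_t$ is bounded and continuous. Since $\gamma(2)=0$, it is an infinitely divisible probability density. Its Lévy density is $k(Y)/Y$, where, with $z=e^{-Y}$,

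$$
k(Y)=Yz^2P^R_{gg}(z)=2N_c\,\frac{Y(1-z+z^2)^2}{e^Y-1}.
$$

This function decreases, because

$$
\frac{k'}{k}=\Big(\frac1Y-\frac1{1-z}\Big)+\frac{2z(1-2z)}{1-z+z^2}\le-\frac12+\frac13 .
$$

By Yamazato's theorem [8], an infinitely divisible law with such a non-increasing $k$ is unimodal. Hence $p_t'$ has total variation $2p_t^{\max}$.

Differentiating (11) gives

$$
x_1^2x_2^2\,\delta D_{gg}(t)=(p_t'\otimes p_t')*\delta H(0). \tag{15}
$$

By (10), $|H-\bar H|\le\Delta/2$ at $t=0$. This proves the first bound in (13), and integration over $Y_1,Y_2$ proves the second.

The difference $x_1x_2(D^+_{gg}-D^-_{gg})$ has zero marginals. Its integrals over the four quadrants meeting at $(a,b)$ are therefore $\pm(H^+-H^-)(a,b,t)$. So $\|D^+_{gg}-D^-_{gg}\|\ge4(H^+-H^-)(a,b,t)$, and (14) follows from (11) and the triangle inequality.

By (6), $t\,(p_t^{\max})^2\to1/(2\pi\sigma^2)$. By (6) and dominated convergence, $t\,(p_t\otimes p_t)*\Delta\to\Lambda/(2\pi\sigma^2)$ at $Y_1=Y_2=v(2)t$. ∎

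If $Y_1$ and $Y_2$ both lie below the maximum of $p_t$, only the region where $p_t'\ge0$ enters (15). For these momentum fractions the sharp ordering $D^-_{gg}\le D_{gg}\le D^+_{gg}$ holds point by point.

We now turn to factorization, which is measured by

$$
R_{f_1f_2}=\frac{D_{f_1f_2}(x_1,x_2,t)}{D_{f_1}(x_1,t)\,D_{f_2}(x_2,t)}.
$$

**Result 3.** *Suppose that, for some $n>1$, the functions $x^nD_g(x,0)$ and $(x_1x_2)^nD_{gg}(x_1,x_2,0)$ are bounded and tend to $c_1>0$ and $c_2$ as their arguments go to zero. Then, at every fixed $t$, $R_{gg}\to c_2/c_1^2$ as $x_1,x_2\to0$.*

*Proof.* Use (4) with $n_1=n_2=n$. The kernel $p_{n,t}$ has the finite integral $e^{t\gamma(n)}$. By dominated convergence, $x^nD_g(t)\to c_1e^{t\gamma(n)}$, and the first term of (4) tends to $c_2e^{2t\gamma(n)}$. For $s\le t$,

$$
(x_1x_2)^nS(s)=z^n(1-z)^nP^R_{gg}(z)\,u^{2n-1}D_g(u,s)\le C_t\,u^{n-1},
$$

so the second term tends to zero. ∎

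The MSTW-based input of [3] meets these conditions. It has $n=1.83657$, large $x$ power $\eta=2.3882$ and $c_1=0.0033723$, which gives

$$
R_{gg}\to\frac{\Gamma(\eta+2)}{c_1\,\Gamma(2-n)\,\Gamma(\eta+n)}\approx65
$$

at every scale. The factorization seen in [3] at $x_2=10^{-2}$ therefore does not extend to arbitrarily small $x_1$ and $x_2$.

## 3. Quarks and gluons

Let $n_f$ be arbitrary. Put $m_f(x)=x(1-x)D_f(x,0)$ and $M=\sum_f\int m_f\,dx$. Let $\hat D(t)$ be given by (4) with

$$
\hat D_{f_1f_2}(x_1,x_2,0)=\frac{(1-x_1)(1-x_2)}{M}\,D_{f_1}(x_1,0)\,D_{f_2}(x_2,0)
$$

on the whole unit square. This function is not admissible and serves only as the center of the error band.

For given $f_i,x_i,t$, define $k_i(f',x')=[p_t(\ln(x'/x_i))]_{f_if'}$. Let $w_i$ be its standard deviation in the probability distribution $m_{f'}(x')/M$. Both $\hat D$ and $w_i$ are computed from the PDFs alone.

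**Result 4.** *Every admissible input satisfies*

$$
x_1^2x_2^2\,\big|D_{f_1f_2}(x_1,x_2,t)-\hat D_{f_1f_2}(x_1,x_2,t)\big|\le M\,w_1w_2. \tag{16}
$$

*For $t\ge2$, the right-hand side is at most $C/t^2$, uniformly in $x_1,x_2$.*

At small $t$ the $w_i$ may be infinite. The same inequality then applies to bins in $Y_i$, with $k_i$ averaged over the bin.

*Proof.* By (2), $x_1'x_2'D_{f_1'f_2'}(0)/M$ is a probability distribution with both marginals $m_f/M$. By (4), $x_1^2x_2^2(D-\hat D)$ equals $M$ times the covariance of $k_1$ and $k_2$ in this distribution. The Cauchy–Schwarz inequality gives (16).

For small fixed $\delta$ and $|\omega|\le\delta$, the spectral gap gives

$$
e^{t\gamma(2+i\omega)}=e^{t\lambda}\,r\,l^T+O(e^{-\varepsilon t}),\qquad |e^{t\lambda}|\le e^{-c\omega^2t}, \tag{17}
$$

where $\lambda,r,l$ are taken at $2+i\omega$. By (5), the region $|\omega|>\delta$ contributes $O(e^{-\varepsilon t})$ to the inversion integral. Since $l(2)=(1,\dots,1)$, we have $|e^{-i\omega Y'}l_{f'}-l_g|\le C|\omega|(1+Y')$. Integrating over $\omega$,

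$$
\big|[p_t(Y-Y')]_{ff'}-[p_t(Y)]_{fg}\big|\le C(1+Y')/t .
$$

The second moment of $Y'$ in $m_f/M$ is finite, so $w_i\le C/t$. ∎

To find where the DPDFs factorize, write $\lambda_i=\lambda(n_i)$ and $l_i=l(n_i)$, and define

$$
A(n_1,n_2)=(l_1\otimes l_2)\cdot\Big[\tilde D(n_1,n_2,0)+\int_0^\infty ds\,e^{-s(\lambda_1+\lambda_2)}\,\tilde S(n_1,n_2,s)\Big],
$$

$$
B(n)=l(n)\cdot\tilde D(n,0),\qquad K(n_1,n_2)=\frac{A(n_1,n_2)}{B(n_1)B(n_2)}. \tag{18}
$$

Here $\tilde S$ is linear in $\tilde D(n_1+n_2-1,s)$, with non-negative coefficients that do not all vanish. The integral therefore converges exactly when

$$
\lambda(n_1)+\lambda(n_2)>\lambda(n_1+n_2-1). \tag{19}
$$

This criterion and the large $t$ behavior of the moments are due to Snigirev, Snigireva and Zinovjev [9]. The next result establishes the limit in $x$ space. Related local limit theorems are known for fragmentation processes [10].

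**Result 5.** *Let $n_1,n_2>n_0$, and let the input be non-negative with finite moments near $(n_1,n_2)$. If $t\to\infty$ with $Y_i/t\to v(n_i)$, then for all flavors*

$$
R_{f_1f_2}\to K(n_1,n_2)\in(0,\infty]. \tag{20}
$$

*Moreover:*

*(a) Every admissible input has $K(n,2)=K(2,n)=1$ for all $n>n_0$. In the pure gluon case, $K(n,2)=1$ on an interval of $n$ is equivalent to the momentum sum rule.*

*(b) Suppose that some admissible input has $D_{gg}\ge c>0$ on a square $I\times I$. Then, wherever its $K$ is finite and $n_1,n_2\ne2$, the value of $K$ is not fixed by the PDFs.*

*Proof.* Choose $n_i(t)\to n_i$ with $v(n_i(t))=Y_i/t$. Multiply the numerator and denominator of $R$ by $t\,x_1^{n_1}x_2^{n_2}e^{-t(\lambda_1+\lambda_2)}$, evaluated at $n_i(t)$. By (6), for fixed $s$ and $Y'$,

$$
\sqrt t\,e^{-t\lambda_i}\,p_{n_i,t-s}(Y_i-Y')\to e^{-s\lambda_i}\,r(n_i)\,l_i^T\,\varphi_{n_i}(0).
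$$

The left-hand side is at most $Ce^{-s\lambda_i}$ for $s\le t/2$. Hence the denominator tends to $Z\,B(n_1)B(n_2)$, where $Z=r_{f_1}(n_1)\,r_{f_2}(n_2)\,\varphi_{n_1}(0)\,\varphi_{n_2}(0)>0$.

If (19) fails, Fatou's lemma applied to (4) shows that the numerator diverges.

If (19) holds, the first term of (4) and the part $s\le t/2$ of the second together tend to $ZA$, by dominated convergence. A majorant is obtained by shifting the $n_i$ slightly, which preserves (19). For $s>t/2$, the bound on $p_{n,s}$ gives

$$
x_1^{n_1}x_2^{n_2}S(s)=\sum_{f'}z^{n_1}(1-z)^{n_2}P^R_{f'\to f_1f_2}(z)\,u^{n_1+n_2-1}D_{f'}(u,s)\le Ce^{s\lambda(n_1+n_2-1)}. \tag{21}
$$

The kernels $p_{n_i,t-s}$ have integrals at most $Ce^{(t-s)\lambda_i}$. These late splittings thus contribute at most $Ct\int_{t/2}^te^{-\varepsilon s}ds$, which tends to zero. This proves (20).

For (a), Hölder's inequality and (2) show that admissible inputs have finite moments near $(n,2)$. Condition (19) holds there because $\lambda$ decreases. The moments of (1) give

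$$
A(n_1,n_2)=\lim_{t\to\infty}e^{-t(\lambda_1+\lambda_2)}\,(l_1\otimes l_2)\cdot\tilde D(n_1,n_2,t).
$$

Set $U_f(n,t)=\sum_{f_2}\tilde D_{ff_2}(n,2,t)+\tilde D_f(n+1,t)$. From

$$
\sum_{f_2}\tilde S_{ff_2}(n,2)=\big[(\gamma(n)-\gamma(n+1))\,\tilde D(n+1)\big]_f
$$

and $l(2)\gamma(2)=0$, we obtain $\partial_tU=\gamma(n)U$. Since $e^{-t\lambda(n)}\tilde D(n+1,t)\to0$ and $B(2)=1$,

$$
K(n,2)=\frac{l(n)\cdot U(n,0)}{l(n)\cdot\tilde D(n,0)}. \tag{22}
$$

In moment space, the sum rule (2) reads $U(n,0)=\tilde D(n,0)$. Together with uniqueness of the Mellin transform, this proves (a).

For (b), take a bounded function $h$, supported in a compact part of $I$, which has zero integral and changes sign once, at $x_0$. Add

$$
\delta D_{gg}=\epsilon\,\frac{h(x_1)h(x_2)}{x_1x_2} \tag{23}
$$

to the input. For small $|\epsilon|$ it remains admissible, since (2) is unchanged and (3) does not contain $D_{gg}$. The change in $A$ is $\epsilon\,l_g(n_1)\,l_g(n_2)\,\tilde h(n_1)\,\tilde h(n_2)$, where

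$$
\tilde h(n)=\int dx\,(x^{n-2}-x_0^{n-2})\,h(x).
$$

The integrand has one sign, so $\tilde h(n)\ne0$ for $n\ne2$. ∎

Part (a) proves the necessity argued in [6] for gluons, and shows that the sum rule is also sufficient when $Y_2/t\to v(2)$. By (6), this is the ray around which the momentum of the hadron is concentrated.

Away from this ray, factorization can fail without bound. For gluons, $\gamma(3)=-21/5$ and $\gamma(5)=-543/70>2\gamma(3)$, so (19) fails at $n_1=n_2=3$. Hence $R_{gg}\to\infty$ along $x_1=x_2=e^{-v(3)t}$ for every admissible input, although both fractions tend to zero. Here $v(3)\approx2.67$, compared with $v(2)\approx7.16$.

Finally, we give the leading correlation when both partons are in the momentum-carrying range. Let $\xi_i=(Y_i-v(2)t)/\sqrt t$ and $\kappa=\partial_{n_1}\partial_{n_2}K(2,2)$.

**Result 6.** *For every admissible input, uniformly in $x_1,x_2$,*

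$$
x_1^2x_2^2\,\big[D_{f_1f_2}-D_{f_1}D_{f_2}\big]=\frac{\kappa}{t^2}\,r_{f_1}(2)\,r_{f_2}(2)\,\varphi_2'(\xi_1)\,\varphi_2'(\xi_2)+o(t^{-2}). \tag{24}
$$

*In particular, for bounded $\xi_i$,*

$$
R_{f_1f_2}=1+\frac{\kappa\,\xi_1\xi_2}{\sigma^4\,t}+o(1/t).
$$

*Proof.* By (21) with $n_1=n_2=2$, splittings at $s>t/2$ contribute $O(e^{-\varepsilon t})$ uniformly. The rest of (4) has the Fourier transform

$$
\big(e^{t\gamma(n_1)/2}\otimes e^{t\gamma(n_2)/2}\big)\,\tilde D(n_1,n_2,t/2),\qquad n_i=2+i\omega_i .
$$

The entries of the last factor have modulus at most one, by (2). By (5), we may therefore restrict the inversion integral to $|\omega_i|\le\delta$, with an exponentially small error.

In this region the integral in (18) converges exponentially fast if $\delta$ is small, because $\lambda(3)<0$. Using (17), and treating the product of PDFs in the same way, the transform of the left-hand side of (24) becomes

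$$
e^{t(\lambda_1+\lambda_2)}\,r(n_1)\otimes r(n_2)\,\big[A(n_1,n_2)-B(n_1)B(n_2)\big]+O(e^{-\varepsilon t}).
$$

The bracket is analytic near $(2,2)$. By Result 5(a) it vanishes for $n_1=2$ and for $n_2=2$. It therefore equals $(i\omega_1)(i\omega_2)\,[\kappa+O(|\omega_1|+|\omega_2|)]$. Rescaling $\omega_i$ by $\sqrt t$ and integrating gives (24). The formula for $R$ follows on dividing by $x_i^2D_{f_i}=t^{-1/2}[r_{f_i}(2)\varphi_2(\xi_i)+o(1)]$, which comes from (6). ∎

At this order, all the unknown input correlations, for all flavor pairs, enter through the single number $\kappa$. The perturbation (23) changes $\kappa$ by $\epsilon\,(\int h\ln x\,dx)^2\ne0$. Under the hypothesis of Result 5(b), no formula built from the PDFs can therefore improve the order $t^{-2}$ in Result 4, even with all number sum rules imposed.

## 4. Summary

In the pure gluon case, the double gluon distribution is confined between the explicit solutions (7) and (8), in the sense of Result 1, at every scale. Their average (12) needs no special parametrization of $D_g$. It comes with the error bounds (13), and its worst-case error $\Lambda/(\pi\sigma^2t)$ is asymptotically optimal.

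With quarks, the PDFs determine every DPDF within the band (16), whose width has the optimal order in $t$. The factorization ratio has the limit (20). The momentum sum rule makes this limit equal to one when either parton is in the momentum-carrying range. Elsewhere on the rays considered, it depends on the input or diverges.

All results refer to leading order evolution at zero relative transverse momentum. At collider scales $t\lesssim0.5$, so the large $t$ statements describe the structure of the equations, and numerical estimates should use (10), (13) and (16). We have not found the best constant in (16). Requiring the input to come from a Fock state could also narrow the bounds.
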